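\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CT}{\widehat{T}}

\begin{document}

\title[Fundamental polytopes via partial orientations]{Fundamental polytopes of metric trees \\ via partial orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite metric spaces, polytopes, trees, orientations}

\begin{abstract}
Delucchi and Hoessly found the face numbers of the fundamental and Lipschitz polytopes of tree-like metric spaces by means of hyperplane arrangements and parallel connections of matroids.

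We show directly that the faces are indexed by the partial orientations of the tree in which no unlabeled vertex is a source or a sink.
\begin{itemize}
\item Counting these orientations gives a short, elementary proof of their formula, valid for all tree-like pseudometrics.
\item The fundamental polytope is simplicial exactly when the unlabeled vertices have degree three and are pairwise nonadjacent. This corrects the characterization they state.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Polytopes of finite metric spaces}
Vershik \cite{Vershik} asked for a classification of finite metric spaces by the combinatorial type of their \emph{fundamental polytope}, the unit ball of the Kantorovich--Rubinstein norm. Its polar is the \emph{Lipschitz polytope}, formed by the $1$-Lipschitz functions of mean zero. Gordon and Petrov \cite{GP} found the face numbers for generic metrics, and Delucchi and Hoessly \cite{DH} found them for tree-like metrics.

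The formula for trees is the main result of \cite{DH}, where it is Theorem 4.21.\footnote{Statements of \cite{DH} are quoted and numbered as in its arXiv version.} The proof there first shows that the Lipschitz polytope is a zonotope and computes the intersection lattice of the corresponding arrangement. It then decomposes the matroid into parallel connections and applies theorems of Zaslavsky \cite{Zaslavsky} and of Bonin and de Mier \cite{BdM}. We know of no other proof in the literature. The proof given here needs none of these steps. It uses only textbook facts about faces of polytopes.

\subsection{Partial orientations}
Regard the points of the space as labeled vertices of a weighted tree. Every $1$-Lipschitz function on them extends to the whole tree. It attains the Lipschitz bound between two points exactly when its extension climbs with slope $1$ along every edge of the path joining them. A face is therefore described by a union of directed paths with labeled ends. Such unions are recognized by a local rule: an unlabeled vertex is entered if and only if it is left. On a tree, orientations obeying a local rule can be counted one vertex at a time, and this gives the formula.

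\subsection{Outline and main results}
Section \ref{sec:objects} fixes the terminology. The results are as follows.
\begin{itemize}
\item[(1)] We describe the face poset of the Lipschitz polytope of any tree-like pseudometric by partial orientations (Theorem \ref{thm:faces}). The zonotope theorem of \cite{DH} comes as a by-product (Corollary \ref{cor:zonotope}).
\item[(2)] We count the orientations with a given support (Lemma \ref{lem:count}) and obtain the face numbers, both in a compact form and in the form of \cite{DH} (Theorem \ref{thm:main}).
\item[(3)] We decide when the fundamental polytope is simplicial (Theorem \ref{thm:simplicial}). According to \cite[Theorem 5.3]{DH} this happens only if every vertex of the tree is labeled, but three equidistant points are a counterexample (Remark \ref{rem:error}). The conclusion that tree-like metrics are not generic remains true from four points on (Corollary \ref{cor:generic}).
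\end{itemize}
The proof of the formula consists of Lemmas \ref{lem:paths}, \ref{lem:extend} and \ref{lem:count} and Theorems \ref{thm:faces} and \ref{thm:main}.

\subsection{Related work}
The extension formula in Lemma \ref{lem:extend} is McShane's \cite{McShane}, and the resulting view of the Lipschitz polytope as a projection is known. Its dual form for trees underlies Godard's work on Lipschitz-free spaces \cite{Godard}. For graphs with unit weights it is stated by D'Al\`i, Delucchi and Micha{\l}ek \cite[Theorem 2.5 and its corollary]{DDM}, who also decompose flows into paths. Gordon and Petrov \cite[\S 2]{GP} encode a face by the directed graph of its tight pairs and read its dimension from the connected components. We draw that graph on the tree instead. Special cases of our description are known: see \cite{MP} for the vertices in the case of fully labeled trees and of stars, and \cite{CJMSV} for all faces in the case of the discrete metric. The splitting at labeled vertices in Section \ref{sec:simplicial} is an instance of the $\ell_1$-sum decomposition studied in \cite{AFGZ}.

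If all labeled vertices are merged into one, our orientations become the totally cyclic orientations of subgraphs of the resulting graph. These index the faces of a cographic arrangement, by Greene and Zaslavsky \cite{GZ}, and of the Voronoi cell of the lattice of integer flows, by Amini \cite{Amini}. Theorem \ref{thm:faces} could thus also be deduced from the zonotope theorem and \cite{GZ}. The direct argument below uses neither.

\section{The objects involved}\label{sec:objects}

\subsection{The two polytopes}
Throughout, $X$ is a nonempty finite set, $d$ is a pseudometric on $X$, and $\R^X_0$ is the space of real functions on $X$ with sum zero.

\begin{definition}
The \emph{Lipschitz polytope} of $(X,d)$ is
\[
\LIP(X,d):=\{h\in\R^X_0 \mid h(y)-h(x)\le d(x,y)\text{ for all }x,y\in X\}.
\]
If $d$ is a metric and $|X|\ge 2$, the \emph{fundamental polytope} is
\[
P_d(X):=\operatorname{conv}\Bigl\{\frac{\one_y-\one_x}{d(x,y)} \Bigm| x,y\in X,\ x\ne y\Bigr\}.
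\]
We write $f_i^P$ for the number of $i$-dimensional faces of a polytope $P$.
\end{definition}

\begin{remark}\label{rem:standard}
We use two standard facts, see \cite[\S 8.3]{Schrijver} and \cite[\S 2.3]{Ziegler}.
\begin{itemize}
\item[(a)] The nonempty faces of a polytope given by finitely many linear inequalities are the nonempty subsets obtained by turning some of the inequalities into equations.
\item[(b)] Polarity gives an inclusion-reversing bijection between the faces of two polar polytopes of dimension $m$, and it sends dimension $i$ to $m-1-i$.
\end{itemize}
By definition $\LIP(X,d)$ is the polar of $P_d(X)$ in $\R^X_0$, so (b) applies with $m=|X|-1$.
\end{remark}

\subsection{Trees}

\begin{definition}
An \emph{$X$-tree} is a finite tree $T=(V,E)$ with a map $\phi\colon X\to V$. The vertices in $\phi(X)$ are called \emph{labeled}, and the set $U$ of \emph{unlabeled} vertices is required to contain only vertices of degree at least $3$. Weights $w\colon E\to\R_{>0}$ define a path metric $d_w$ on $V$. The pseudometric $d$ is \emph{tree-like} if $d(x,y)=d_w(\phi(x),\phi(y))$ for some weighted $X$-tree.
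\end{definition}

From now on $d$ is tree-like and $T,\phi,w$ are fixed. Note that $d$ is a metric precisely when $\phi$ is injective. For $G\subseteq E$ let $T[G]:=(V,G)$, let $\deg_G(v)$ be the degree of $v$ in $T[G]$, and put
\begin{align*}
U(G)&:=\{u\in U\mid \deg_G(u)>0\},\\
\kappa(G)&:=\text{the number of components of $T[G]$ containing a labeled vertex}.
\end{align*}

\subsection{Routings}
An \emph{arc} is an ordered pair $(u,v)$ of adjacent vertices; it \emph{leaves} $u$ and \emph{enters} $v$. A \emph{partial orientation} is a set $O$ of arcs containing no two opposite arcs. Its \emph{support} $\supp O\subseteq E$ is the set of underlying edges. For $x,y\in X$, let $[x,y]$ be the set of arcs of the directed path from $\phi(x)$ to $\phi(y)$.

\begin{definition}
A \emph{routing} is a partial orientation $O$ such that each unlabeled vertex is entered by an arc of $O$ if and only if it is left by an arc of $O$.
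\end{definition}

\begin{lemma}\label{lem:paths}
A partial orientation is a routing if and only if it is a (possibly empty) union of paths $[x,y]$ with $x,y\in X$.
\end{lemma}

\begin{proof}
A path $[x,y]$ enters and leaves every unlabeled vertex it meets, so the condition is sufficient. Conversely, take an arc of a routing $O$. Prolong it forwards within $O$ as long as the last vertex is unlabeled, and backwards as long as the first vertex is unlabeled. The walk never turns back along an edge, so it is a path in the tree. Hence the process stops, and it stops at labeled vertices.
\end{proof}

\subsection{The cube of a tree}
Call $g(v)-g(u)$ the \emph{increment} of a function $g\in\R^V$ along the arc $(u,v)$. For any set $O$ of arcs, let
\begin{align*}
Q&:=\{g\in\R^V \mid g(v)-g(u)\le w(uv)\text{ for all arcs }(u,v)\},\\
Q_O&:=\{g\in Q\mid g(v)-g(u)=w(uv)\text{ for all }(u,v)\in O\}.
\end{align*}
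On a tree one can prescribe the increments of $g$ independently, one for each edge, and they determine $g$ up to a constant. So $Q$ modulo constants is the box $\prod_{e\in E}[-w(e),w(e)]$, and passing to $Q_O$ fixes some coordinates at their extreme values. This gives the following.
\begin{itemize}
\item[(Q1)] The set $Q_O$ is nonempty if and only if $O$ is a partial orientation.
\item[(Q2)] For partial orientations, $Q_O\subseteq Q_{O'}$ if and only if $O\supseteq O'$.
\item[(Q3)] For a partial orientation $O$, the affine hull of $Q_O$ is a translate of the space $W_O$ of functions that are constant on each component of $T[\supp O]$.
\end{itemize}

\section{Lipschitz polytopes of weighted trees}

Let $\pi\colon\R^V\to\R^X_0$ be the linear map that sends $g$ to $g\circ\phi$ minus its mean value.

\begin{lemma}\label{lem:extend}
Let $g\in Q$ and $h=\pi(g)$. Then $h(y)-h(x)\le d(x,y)$ for all $x,y\in X$, with equality if and only if $g\in Q_{[x,y]}$. Moreover, $\pi(Q)=\LIP(X,d)$.
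\end{lemma}

\begin{proof}
Adding the inequalities $g(v)-g(u)\le w(uv)$ over the arcs of $[x,y]$ gives the first claim, and with it $\pi(Q)\subseteq\LIP(X,d)$. Given $h\in\LIP(X,d)$, put
\[
g(v):=\min_{x\in X}\bigl(h(x)+d_w(\phi(x),v)\bigr).
\]
This is a pointwise minimum of functions in $Q$, so it lies in $Q$. For $v=\phi(y)$ every term is at least $h(y)$, and the term $x=y$ equals $h(y)$. Thus $\pi(g)=h$.
\end{proof}

\begin{theorem}\label{thm:faces}
The map $O\mapsto F_O:=\pi(Q_O)$ is a bijection from the routings of $T$ to the nonempty faces of $\LIP(X,d)$. We have $F_O\subseteq F_{O'}$ if and only if $O\supseteq O'$, and
\[
\dim F_O=\kappa(\supp O)-1 .
\]
\end{theorem}

\begin{proof}
For $D\subseteq X\times X$, let $F$ be the set of all $h\in\LIP(X,d)$ with $h(y)-h(x)=d(x,y)$ for every $(x,y)\in D$, and let $O:=\bigcup_{(x,y)\in D}[x,y]$. Lemma \ref{lem:extend} gives
\begin{equation}\label{eq:preimage}
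Q\cap\pi^{-1}(F)=Q_O \qquad\text{and}\qquad F=\pi(Q_O).
\end{equation}
By (Q1), $F$ is nonempty exactly when $O$ is a partial orientation. By Lemma \ref{lem:paths}, the partial orientations that arise as $D$ varies are exactly the routings. So, by Remark \ref{rem:standard}(a), the sets $F_O$ are exactly the nonempty faces. By \eqref{eq:preimage} and (Q2),
\[
F_O\subseteq F_{O'}\iff Q_O\subseteq Q_{O'}\iff O\supseteq O',
\]
and in particular the map is injective.

Finally, $\dim F_O=\dim\pi(W_O)$ by (Q3). The functions $g\circ\phi$ with $g\in W_O$ form a space of dimension $\kappa(\supp O)$ that contains the constants. Subtracting the mean lowers this dimension by one.
\end{proof}

The next statement is \cite[Theorem 3.1]{DH}. It is not needed in what follows.

\begin{corollary}\label{cor:zonotope}
Let $A_e|B_e$ be the bipartition of $X$ induced by deleting the edge $e$. Then $\LIP(X,d)$ is the zonotope
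\[
\sum_{e\in E}\,[-w(e),w(e)]\cdot\frac{|B_e|\one_{A_e}-|A_e|\one_{B_e}}{|X|}.
\]
\end{corollary}

\begin{proof}
Let $V_e$ be the vertex set of the component of $T-e$ containing $\phi(A_e)$. The function $\one_{V_e}$ has increment $\pm1$ along $e$ and $0$ along all other edges. Hence $Q=\R\one_V+\sum_e[-w(e),w(e)]\one_{V_e}$. Now apply $\pi$ and Lemma \ref{lem:extend}.
\end{proof}

\section{Counting the faces}

It remains to count routings. The factors of the general answer can already be seen in two extreme cases.

\begin{example}[Full trees]
Let $\phi$ be bijective. Then every partial orientation is a routing, so each $G\subseteq E$ supports $2^{|G|}$ of them. The Lipschitz polytope is combinatorially a cube, and $P_d(X)$ is a cross-polytope.
\end{example}

\begin{example}[Stars]
Let $X$ be the set of leaves of a star with $n\ge3$ edges. Of the $2^k$ orientations of a set of $k\ge1$ edges, all are routings except the two that make the center a source or a sink. Hence $f^{P_d(X)}_{k-2}=\binom nk(2^k-2)$ for $2\le k\le n$. For equal weights these are the face numbers of the root polytope of type $A_{n-1}$.
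\end{example}

\subsection{Routings with a given support}

\begin{lemma}\label{lem:count}
The number of routings with support $G\subseteq E$ is
\[
N(G):=2^{|G|}\prod_{u\in U(G)}\bigl(1-2^{\,1-\deg_G(u)}\bigr).
\]
\end{lemma}

\begin{proof}
Root $T$ anywhere and visit the vertices so that parents precede their children. At each vertex, orient the edges of $G$ that lead to its children. Without restrictions this produces each of the $2^{|G|}$ orientations of $G$ once.

The only restriction is that no $u\in U(G)$ be a source or a sink, and this is settled during the visit to $u$. Put $k=\deg_G(u)$. If $G$ contains an edge from $u$ to its parent, that edge is already oriented, and exactly one of the $2^{k-1}$ choices at $u$ is forbidden. Otherwise exactly two of the $2^k$ choices are forbidden. In both cases the proportion of allowed choices is $1-2^{1-k}$, whatever was chosen before.
\end{proof}

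\subsection{The formula}
To compare with \cite{DH} we need the notation used there.

\begin{definition}
The \emph{core} $\CT$ arises from $T$ by deleting the vertices of degree $1$. Its vertex set is $L\sqcup U$, where $L$ is the set of its labeled vertices. For $k\in\mathbb N^{L\cup U}$ and $\epsilon,i\in\mathbb N$, let $\Gamma_T(k,\epsilon,i)$ count the sets $G\subseteq E$ such that
\begin{itemize}
\item no unlabeled vertex has degree $1$ in $T[G]$, and $\kappa(G)=i+1$;
\item $\deg_G(c)=k_c$ for every $c\in L\cup U$;
\item exactly $\epsilon$ edges of $G$ belong to $\CT$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $(X,d)$ be a tree-like pseudometric space with $X$-tree $T$. For all $i\ge0$,
\begin{equation}\label{eq:compact}
f_i^{\LIP(X,d)}=\sum_{\substack{G\subseteq E\\ \kappa(G)=i+1}}2^{|G|}\prod_{u\in U(G)}\bigl(1-2^{\,1-\deg_G(u)}\bigr).
\end{equation}
Unless $T$ is a single edge, this can be written as
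\begin{equation}\label{eq:DH}
f_i^{\LIP(X,d)}=\sum_{(k,\epsilon)}\Gamma_T(k,\epsilon,i)\;2^{\sum_{c\in L}k_c-\epsilon}\prod_{\substack{c\in U\\ k_c>0}}(2^{k_c}-2).
\end{equation}
If $d$ is a metric and $|X|\ge2$, then $f^{P_d(X)}_{|X|-2-i}=f_i^{\LIP(X,d)}$.
\end{theorem}

\begin{proof}
Equation \eqref{eq:compact} is Theorem \ref{thm:faces} combined with Lemma \ref{lem:count}.

Suppose $T$ is not a single edge. Then an edge has two ends in the core if it belongs to $\CT$, and one otherwise. So a set $G$ with parameters $(k,\epsilon)$ satisfies $\sum_{c\in L}k_c+\sum_{c\in U}k_c=|G|+\epsilon$, and therefore
\[
N(G)=2^{|G|-\sum_{c\in U}k_c}\prod_{c\in U(G)}(2^{k_c}-2)=2^{\sum_{c\in L}k_c-\epsilon}\prod_{c\in U(G)}(2^{k_c}-2).
\]
This vanishes if some unlabeled vertex has degree $1$ in $T[G]$. Grouping the other sets $G$ by their parameters gives \eqref{eq:DH}. The last claim is Remark \ref{rem:standard}(b).
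\end{proof}

\begin{remark}
Equation \eqref{eq:DH} is \cite[Theorem 4.21]{DH}. Two details differ from the statement printed there. A single edge has to be excluded from \eqref{eq:DH}, which would give a segment only one vertex; \eqref{eq:compact} covers this case as well. Also, polarity gives the index $|X|-2-i$ for the fundamental polytope, not $|X|-1-i$.
\end{remark}

\begin{example}[Caterpillars]
We check Theorem \ref{thm:faces} against the computer calculations of \cite{DH}. Let $d$ be a metric and $O$ a routing with support $G$. The forest $T[G]$ has $|V|-|G|$ components. By Lemma \ref{lem:paths}, those without a label are the single vertices in $U\setminus U(G)$. Hence
\[
\operatorname{codim}F_O=|X|-\kappa(G)=|G|-|U(G)|.
\]

Let $T_2$ be an edge with ends $x_1,x_2$. The caterpillar $T_{n+1}$ arises from $T_n$ by turning the leaf $x_n$ into an unlabeled vertex $u$ and attaching two new leaves $x_n,x_{n+1}$ to $u$. Let $p_n=\sum_O t^{\operatorname{codim}F_O}$, summed over the routings of $T_n$, and let $a_n$ be the part of the sum coming from routings that avoid the edge at $x_n$.

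When a routing is extended from $T_n$ to $T_{n+1}$, its term is multiplied in total by $1+2t$ if it avoids that edge, and by $2+3t$ if it does not. In both cases exactly one extension avoids the edge at $x_{n+1}$, and it has the same codimension. Thus $a_{n+1}=p_n$ and, with $p_1:=a_2=1$ and $p_2=1+2t$,
\[
p_{n+1}=(2+3t)\,p_n-(1+t)\,p_{n-1}.
\]
The coefficient of $t^j$ in $p_n$ counts the faces of $P_d(X)$ of dimension $j-1$. The first values, listed in Table \ref{table}, agree with \cite[Table 1]{DH}.
\end{example}

\begin{table}[ht]
\begin{tabular}{c|l}
$n$ & $p_n$\\ \hline
$3$ & $1+6t+6t^2$ \rule{0pt}{2.6ex}\\
$4$ & $1+12t+28t^2+18t^3$\\
$5$ & $1+20t+80t^2+114t^3+54t^4$\\
$6$ & $1+30t+180t^2+422t^3+432t^4+162t^5$
\end{tabular}
\medskip
\caption{Face numbers for caterpillars.}\label{table}
\end{table}

\section{A criterion for simpliciality}\label{sec:simplicial}

In this section $d$ is a metric, $|X|\ge2$, and we identify $X$ with $\phi(X)$. By Theorem \ref{thm:faces} and polarity, the faces of $P_d(X)$ other than $P_d(X)$ itself form a poset isomorphic to the poset of routings under inclusion. The face belonging to $O$ has dimension $|X|-1-\kappa(\supp O)$. The vertices belong to the minimal nonempty routings. By Lemma \ref{lem:paths}, these are the paths $[x,y]$ with $x\neq y$ and no labeled interior vertex.

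A polytope is \emph{simplicial} if all its proper faces are simplices, and a face is a simplex precisely when its own faces form a Boolean lattice \cite[\S 2.5]{Ziegler}.

\begin{theorem}\label{thm:simplicial}
The polytope $P_d(X)$ is simplicial if and only if every unlabeled vertex of $T$ has degree $3$ and no two unlabeled vertices are adjacent.
\end{theorem}

\begin{proof}
Suppose the condition holds. Then $E$ is partitioned into the three-edge stars of the unlabeled vertices and the single edges with two labeled ends. A routing of $T$ is an independent choice of a routing on each piece. On one piece, a routing is empty, or minimal nonempty, or an orientation of a whole star. In the last case the routings it contains are the empty set, two paths and itself. So the routings contained in any given routing of $T$ form a product of Boolean lattices of rank at most $2$, which is again Boolean.

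Suppose the condition fails. Then either there is an unlabeled vertex $u$ of degree at least $4$, and we put $v:=u$, or there are adjacent unlabeled vertices $u,v$. In both cases we can choose four distinct edges, two at $u$ and two at $v$, none of which joins $u$ to $v$. Prolong each of them away from $u$ and $v$ up to the first labeled vertex, which is possible because all leaves are labeled. Call the ends $x_1,x_2$ on the side of $u$ and $y_1,y_2$ on the side of $v$.

The routing $O=[x_1,y_1]\cup[x_2,y_2]$ has a connected support with exactly four labeled vertices. So $\kappa(\supp O)=|X|-3$, and $O$ defines a proper face of dimension $2$. It contains the four minimal routings $[x_i,y_j]$, so this face is not a triangle.
\end{proof}

\begin{remark}\label{rem:error}
It is claimed in \cite[Theorem 5.3]{DH} that $P_d(X)$ is simplicial only when $U=\emptyset$. However, three equidistant points are the leaves of a star with unlabeled center, and their fundamental polytope is a hexagon, which is simplicial. The proof in \cite{DH} asserts that a certain ratio $q(e)$ exceeds $1/2$ whenever $e$ has an unlabeled end. For this star, \cite[Lemma 5.2]{DH} gives $q(e)=1/3$.
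\end{remark}

\begin{definition}[Gordon and Petrov \cite{GP}]
A metric is \emph{generic} if its fundamental polytope is simplicial and no three distinct points satisfy $d(x,z)=d(x,y)+d(y,z)$.
\end{definition}

\begin{corollary}\label{cor:generic}
A tree-like metric on at least three points is generic if and only if $T$ is a star with three leaves and unlabeled center. In particular, tree-like metrics on four or more points are never generic.
\end{corollary}

\begin{proof}
For distinct points, $d(x,z)=d(x,y)+d(y,z)$ holds exactly when $y$ is an interior vertex of the path from $x$ to $z$. Every vertex of degree at least $2$ lies between two leaves. So the condition on triples says that all labeled vertices are leaves. In that case $U$ is the vertex set of the core, which is nonempty and connected. By Theorem \ref{thm:simplicial}, $P_d(X)$ is then simplicial if and only if $U$ consists of a single vertex of degree $3$.
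\end{proof}

\end{document}
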